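\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{mainone}{Theorem 1}
\newtheorem*{maintwo}{Theorem 2}
\numberwithin{equation}{section}

\newcommand{\Kb}{{\overline K}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\Qb}{{\overline{\mathbb Q}}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\fo}{{\mathfrak o}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
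\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[A Shafarevich-Faltings theorem in unbounded degree]
{A Shafarevich-Faltings Theorem For Rational Functions Of Unbounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The finiteness theorem of Szpiro and Tucker is made uniform in the
  degree. Apart from powers, there are only finitely many classes of
  rational functions over a number field, of all degrees together, that
  have at most $m$ ramification points and, outside a given finite set of
  primes, have separable reduction and distinct ramification points. The
  degree bound is effective, and the finiteness extends to curves of any
  fixed genus.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a number field and let $S$ be a finite set of finite places of
$K$. By theorems of Shafarevich (\cite{Sha}) and Faltings
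(\cite{Faltings}), only finitely many elliptic curves over $K$, and only
finitely many curves of a given genus $g\geq 2$, have good reduction
outside $S$. Szpiro and Tucker (\cite{ST}) found a counterpart for
morphisms $\varphi:\bP^1_K\to\bP^1_K$. They say that $\varphi$ has
{\bf simple good reduction} at a place $v$ if it extends to a self-map of
the projective line over the local ring $\fo_v$, and {\bf critically good
reduction} if its ramification points stay distinct modulo $v$ and its
branch points do too. Call two maps {\bf equivalent} if they differ by
composition on both sides with elements of $\Aut(\bP^1_{\fo_S})$, where
$\fo_S$ is the ring of $S$-integers. (For finiteness statements one may
as well use the subgroup $\GL_2(\fo_S)/\fo_S^*$, which has finite index.)
Their theorem is that, {\it for each fixed degree $n$}, the maps with at
least three ramification points and critically good reduction outside $S$
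form finitely many equivalence classes.

Canci, Peruginelli, and Tossici (\cite{CPT}) later clarified how the two
notions of reduction are related. Finiteness theorems for conjugacy
classes were proved by Petsche (\cite{Petsche}), Szpiro and West
(\cite{SW}), and Silverman (\cite{Silverman}), and on $\bP^N$ by Juul,
Krieger, Looper, and Mavraki (\cite{JKLM}). In all of these theorems the
degree is fixed. The arithmetic hypothesis serves to confine some marked
points to finitely many configurations, and one then shows that a
configuration supports finitely many maps of the given degree.

In this paper we show that good reduction also controls the degree. Write
$R_\varphi$ for the ramification divisor of $\varphi$. If $\varphi=P/Q$,
where $P,Q\in\fo_v[x]$ are not both zero modulo $v$, the reduction of
$\varphi$ is $\bar\varphi=\bar P/\bar Q$. We allow $\bar P$ and $\bar Q$
to have common factors. We call the reduction {\it separable} if it is a
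rational function with $d\bar\varphi\neq0$.

\begin{defn}\label{def}
  A nonconstant map $\varphi$ has {\bf separably good reduction} at $v$ if
  \begin{enumerate}
  \item distinct points of $\Supp R_\varphi$ over $\Kb$ have distinct
    reductions; and
  \item the reduction $\bar\varphi$ is separable.
  \end{enumerate}
\end{defn}

No condition is placed on the branch points. For a map of degree $n$ with
at least three ramification points, critically good reduction implies
separably good reduction at every place of residue characteristic greater
than $n$ (Proposition \ref{compare}).

Throughout, $\psi^k$ denotes the $k$-th power of a function $\psi$, never
an iterate. We call $\varphi$ a {\bf power} if $\varphi=\sigma\circ\psi^k$
over $\Kb$, with $\sigma\in\PGL_2(\Kb)$ and $k\geq2$. Raising a fixed map
to higher and higher powers can preserve both good reduction and the
ramification locus. Our main result says that this is the only way for
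finiteness to fail.

\begin{mainone}
  Let $S$ be a finite set of finite places of a number field $K$, and let
  $m\geq3$. There is a finite set $\Psi\subset\Kb(x)$ with the following
  property. Every morphism $\varphi:\bP^1_K\to\bP^1_K$, of any degree, that
  ramifies at between $3$ and $m$ points and has separably good reduction
  outside $S$ is of the form
  $$\varphi=\sigma\circ\psi^k\circ\gamma,\qquad
  \psi\in\Psi,\quad k\geq1,\quad \gamma\in\Aut(\bP^1_{\fo_S}),\quad
  \sigma\in\PGL_2(\Kb),$$
  and two such morphisms with the same $(\psi,k)$ are equivalent. In
  particular, those that are not powers form finitely many equivalence
  classes. The members of $\Psi$ have degree at most
  $\exp\exp(c\,m^4\log m)$, where $c$ is effectively computable from $K$
  and $S$.
\end{mainone}

The theorem of Szpiro and Tucker follows by fixing the degree, as we
explain in Section \ref{connections}. The examples given there show that
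neither the bound $m$ nor either condition of Definition \ref{def} can be
omitted. If we limit the fields of definition of the ramification points,
then no bound on their number is needed.

\begin{corollary}\label{rational}
  Fix $K$, $S$, and an integer $\delta\geq1$. Consider the morphisms
  $\bP^1_K\to\bP^1_K$ of degree greater than one that are not powers, have
  separably good reduction outside $S$, and ramify only at points of degree
  at most $\delta$ over $K$. They form finitely many equivalence classes.
\end{corollary}

Indeed, the ramification points inject into the projective line over the
extension of degree $\delta!$ of the residue field at any one $v\notin S$,
and a map of degree greater than one with at most two ramification points
is a power.

Definition \ref{def} makes sense for a rational function on any curve with
a smooth projective model over $\fo_v$; here $\bar\varphi$ is the
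restriction of $\varphi$ to the special fiber. We say that a pair
$(C,\varphi)$ has separably good reduction at $v$ if the two conditions
hold on some such model of $C$. All curves below are smooth, projective,
and geometrically connected.

\begin{maintwo}
  Fix $K$, $S$, $g\geq0$, and $m\geq3$. There are finitely many pairs
  $(C_i,\psi_i)$, with $C_i$ a curve over $K$ and $\psi_i\in\Kb(C_i)$,
  having the following property. Let $C$ be a curve of genus $g$ over $K$,
  let $\varphi:C\to\bP^1_K$ ramify at between $3$ and $m$ points, and
  suppose that $(C,\varphi)$ has separably good reduction outside $S$.
  Then $\varphi=\sigma\circ\psi_i^k\circ\gamma$ for some $i$, some
  $k\geq1$, some $K$-isomorphism $\gamma:C\to C_i$, and some
  $\sigma\in\PGL_2(\Kb)$. The pair $(i,k)$ determines $(C,\varphi)$ up to
  $K$-isomorphism and composition with $\Aut(\bP^1_{\fo_S})$.
\end{maintwo}

Here is an outline of the argument. In Section \ref{loci} we reduce to a
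fixed curve and a fixed ramification locus. A map of large degree then has
a large ramification index $e$ at some point. In Section \ref{schwarz} we
expand its Schwarzian derivative there in the form $e^2X+Y$, where $X$ and
$Y$ are power series. In Section \ref{yu} we use a result of Yu to show
that their initial coefficients have height $O(\log\log e)$. The Schwarzian
satisfies a fixed system of linear equations, and since $e^2$ has much
larger height, $X$ and $Y$ must satisfy these equations separately. This
forces the map to be a power. The explicit bound is proved in Section
\ref{effective}.

\section{Connections with critically good reduction}\label{connections}

In this section $\fo$ is the local ring of a number field $L$ at a place of
residue characteristic $p$, and $\cC$ is a smooth projective model over
$\fo$ of a curve $C$. A bar denotes restriction to the special fiber; for
a divisor on $C$ we restrict its closure.

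\begin{lemma}\label{normalize}
  Let $\psi\in L(C)$ be nonconstant. There is a $\tau\in\PGL_2(L)$ such
  that $\tau\circ\psi$ has nonconstant reduction. If the field $L(\psi)$
  contains a function with separable reduction, then $\tau\circ\psi$ has
  separable reduction.
\end{lemma}
\begin{proof}
  The elements of $L+L\psi$ with no pole along the special fiber form a
  free $\fo$-module of rank two, since they lie in $H^0(\cC,\CO(D))$ for
  $D$ the closure of the polar divisor of $\psi$. A basis $f_1,f_2$ has
  linearly independent reductions, so $y=f_1/f_2$ has nonconstant
  reduction. As $\bar y$ is transcendental over the residue field, the
  reduction of an element of $L(y)=L(\psi)$ is a rational function of
  $\bar y$. If one of these has nonzero differential, so does $\bar y$.
\end{proof}

The next proposition is a variant of the theorem of \cite{CPT}, which
treats self-maps of $\bP^1$ with critically good and separable reduction.

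\begin{proposition}\label{tame}
  Suppose that $\varphi\in L(C)$ has separably good reduction on $\cC$.
  Then $\varphi$ extends to a morphism $\cC\to\bP^1_\fo$, and
  $R_{\bar\varphi}=\overline{R_\varphi}$. If $a$ is a ramification point of
  index $e$, then $\bar\varphi$ has index $e$ at $\bar a$, and $p\nmid e$.
\end{proposition}
\begin{proof}
  Let $D_0$ and $D_\infty$ be the divisors of zeros and poles of $\varphi$,
  and let $Z=\min(\bar D_0,\bar D_\infty)$. Neither $\varphi$ nor
  $d\varphi$ has a zero or pole along the special fiber. Hence
  $\bar\varphi$ has zero divisor $\bar D_0-Z$ and polar divisor
  $\bar D_\infty-Z$, while
  $\dv(d\bar\varphi)=\overline{R_\varphi}-2\bar D_\infty$. The ramification
  divisor (that is, the different) of $\bar\varphi$ is therefore
  $$R_{\bar\varphi}=\overline{R_\varphi}-2Z.$$
  This shows that $Z$ is supported at the reductions of the ramification
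  points, and that $Z$ is unchanged when $\varphi$ is composed with an
  element of $\PGL_2(\fo)$.

  Let $a$ be a ramification point of index $e$, and let $z$ be the
  multiplicity of $Z$ at $\bar a$. After extending $L$ we may assume that
  $\varphi(a)=0$. No other ramification point reduces to $\bar a$, so
  $R_{\bar\varphi}$ has multiplicity $e-1-2z$ there. In particular $z<e$,
  and $\bar\varphi$ vanishes at $\bar a$ to some order $e'\geq e-z$. Thus
  $$e-1-2z\geq e'-1\geq e-1-z.$$
  It follows that $z=0$ and $e'=e$. The different has multiplicity $e'-1$,
  so $p\nmid e$. Finally, $Z=0$ means that the closures of $D_0$ and
  $D_\infty$ are disjoint, so $\varphi$ extends to $\cC$.
\end{proof}

We will use two elementary facts about $\tau\in\PGL_2(L)$. It lies in
$\PGL_2(\fo)$ if it carries three points with distinct reductions to three
points with distinct reductions. It also lies in $\PGL_2(\fo)$ if $\varphi$
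and $\tau\circ\varphi$ both have nonconstant reduction for some $\varphi$.
Both hold because otherwise a primitive matrix for $\tau$ would reduce to
a matrix of rank one.

\begin{proposition}\label{compare}
  Let $\varphi:\bP^1_L\to\bP^1_L$ have degree $n<p$ and $r\geq3$
  ramification points. If $\varphi$ has critically good reduction, then it
  has separably good reduction.
\end{proposition}
\begin{proof}
  Choose $\tau$ so that $\tau\circ\varphi$ has nonconstant reduction. This
  reduction has degree less than $p$, so it is separable. By Proposition
  \ref{tame} it is a tame map of degree $n$ with $r$ ramification points.
  If these lay in two fibers, the Riemann-Hurwitz formula would give
  $2n-2\leq 2n-r$. Hence there are three branch points of $\varphi$ whose
  images under $\tau$ have distinct reductions. By hypothesis the points
  themselves have distinct reductions. So $\tau\in\PGL_2(\fo)$, and
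  $\bar\varphi$ is separable.
\end{proof}

To recover the theorem of \cite{ST} in degree $n$, add to $S$ the places of
residue characteristic at most $n$ and apply Theorem 1 with $m=2n$. Only
finitely many pairs $(\psi,k)$ give degree $n$. By the first fact above,
two of the maps in question that are equivalent for the enlarged set are
already equivalent for $S$.

The following examples over $\bQ$ show that the hypotheses of Theorem 1 are
needed. Each gives infinitely many equivalence classes. The maps in (a),
(b), and (c) are not powers, because a power has two fibers consisting
entirely of ramification points.
\begin{enumerate}
\item[(a)] For $q=2^j$, $j\geq1$, the polynomial $x^q(q+1-qx)$ ramifies at
  $0,1,\infty$ and fixes these points. It has both simple and critically
  good reduction outside $2$. So these two conditions together cannot
  replace separability.
\item[(b)] The polynomials $x^3-3qx$, $q$ prime, have separable reduction
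  outside $3$, and their ramification points generate distinct fields. So
  condition (1) of Definition \ref{def} is needed.
\item[(c)] The monic Chebyshev polynomial of degree $q=3^j$ ramifies at
  $\infty$ and at the points $\zeta+\zeta^{-1}$ with $\zeta^{2q}=1$,
  $\zeta\neq\pm1$. It has separably good reduction outside $\{2,3\}$. So
  the bound $m$ is needed.
\item[(d)] The powers $(4x(1-x))^{2^j}$, $j\geq1$, have four ramification
  points, and have separably and critically good reduction outside $2$.
\end{enumerate}

\section{Finiteness theorems and ramification loci}\label{loci}

The two propositions of this section are known in substance. For $C=\bP^1$
the first is the consequence of the theorem of Birch and Merriman
(\cite{Birch}) that is used in \cite[Section 3]{ST}.

Let $C$ be a curve over $K$ and let $A\subset C(\Kb)$ be a finite
Galois-stable set with $|A|\geq3$. We call $(C,A)$ {\it $S$-good} if, for
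each finite $v\notin S$, the points of $A$ have distinct reductions on some
smooth projective model of $C$ over $\fo_v$. This model is unique, by the
uniqueness of stable models of pointed curves (\cite{Knudsen}).

\begin{proposition}\label{pairs}
  There are finitely many $K$-isomorphism classes of $S$-good pairs
  $(C,A)$ with $C$ of genus $g$ and $3\leq|A|\leq m$.
\end{proposition}
\begin{proof}
  An inertia group at $v\notin S$ does not change reductions, so it fixes
  each point of $A$. By Hermite's theorem, all the points of all the sets
  $A$ are rational over a single finite Galois extension $L$ of $K$. Over
  $L$ there are finitely many pairs. For $g=0$ this holds because the
  cross-ratios of $A$ solve the unit equation. For $g=1$, take a point of
  $A$ as origin, and apply Shafarevich's theorem to $C$ and Siegel's
  theorem to the other points. For $g\geq2$, apply the Shafarevich and
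  Mordell conjectures, proved in \cite{Faltings}. Finally, the $K$-forms of
  a pair that are split by $L$ are classified by
  $H^1(\Gal(L/K),\Aut(C_L,A))$, which is finite because both groups are
  finite.
\end{proof}

The second goes back to Eisenbud and Harris (\cite{EH}) and Goldberg
(\cite{Goldberg}).

\begin{proposition}\label{wronski}
  Let $C$ be a curve over $\Qb$ and $A$ a finite set of points of $C$. Up
  to composition with $\PGL_2(\Qb)$, there are finitely many maps
  $\varphi:C\to\bP^1$ of a given degree that are unramified outside $A$.
\end{proposition}
\begin{proof}
  There are finitely many choices for $R_\varphi$, and hence for
  $\cL=\varphi^*\CO(1)$, since $\cL^2\otimes\Omega_C\cong\CO(R_\varphi)$.
  The Wronskian $s\wedge t\mapsto s\,dt-t\,ds$ is a linear map
  $\bigwedge^2H^0(\cL)\to H^0(\cL^2\otimes\Omega_C)$, and in characteristic
  zero it kills no nonzero $s\wedge t$. So it defines a morphism from the
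  Grassmannian of pencils in $H^0(\cL)$ to the linear system
  $|\cL^2\otimes\Omega_C|$. The pull-back of $\CO(1)$ is the Pl\"ucker
  bundle, which is ample, so this morphism is finite. It sends the pencil
  defining $\varphi$ to $R_\varphi$.
\end{proof}

\section{Estimates for the Schwarzian derivative}\label{schwarz}

From now on we fix a curve $C$ over a number field $L$, a set
$A\subset C(L)$ of $m\geq3$ points, an integer $N\geq2$, and a smooth
projective model $\cC$ of $C$ over $\fo_L[1/N]$ on which the points of $A$
give disjoint sections. Absolute values $|\cdot|_w$ on $\Qb$ extend the
usual ones on $\bQ$, and $h$ is the absolute logarithmic height.

\begin{defn}
  Let $\cF$ be the set of nonconstant $\varphi\in\Qb(C)$ that are
  unramified outside $A$ and have the following property: for every finite
  place $w\nmid N$ of $\Qb$, the field $\Qb(\varphi)$ contains a function
  with separable reduction at $w$.
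\end{defn}

We study $\cF$ through the Schwarzian derivative. The use of the associated
connection to study tame covers in characteristic $p$ is familiar from the
work of Mochizuki and Osserman (see \cite{Wakabayashi} and the references
there), although we need no results from that theory.

Fix $a\in A$ and a function $x\in L(C)$ with a simple zero at $a$.
Replacing $N$ by a multiple only enlarges $\cF$, so we may assume that $x$
is a local equation for the section $a$ of $\cC$. We regard $\Qb(C)$ as a
subfield of $\Qb((x))$. Put $\eta=dx/x$ and $\theta=x\,d/dx$, and define
$$\Phi(y)=y^2-2\theta y,\qquad
T(y)=\Phi\Big(\frac{\theta^2y}{\theta y}\Big),\qquad
U(y)=\Phi\Big(\frac{\theta y}{2y}\Big).$$
One checks that $T(y)=1-2x^2\{y,x\}$, where $\{y,x\}$ is the Schwarzian
derivative. Thus, by the basic property of the Schwarzian, two nonconstant
elements of $\Qb((x))$ have the same image under $T$ if and only if they
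differ by composition with an element of $\PGL_2(\Qb)$. If
$\theta y/y=eu$ with $e$ a nonzero constant, then
$\theta^2y/\theta y=eu+\theta u/u$, and expanding gives
\begin{equation}\label{split}
  T(y)=e^2u^2+U(u^2).
\end{equation}

Let $\Sigma$ be the union of $A$ with the zeros and poles of $\eta$, and put
$$E=\sum_{P\in\Sigma}2(1+\ord_P\eta)\,P,\qquad d=\deg E,\qquad
V=H^0(C_{\Qb},\CO(E)).$$
The divisor $E$ is effective and nonzero, and its support does not contain
$a$. So $V\subset\Qb[[x]]$. For $f\in V$, the quadratic differential
$f\eta^2$ has at most double poles, all in $\Sigma$.

\begin{lemma}\label{poles}
  If $\varphi\in\cF$, then $T(\varphi)\in V$. If $f\in V$ is nonzero and
  has zero divisor $(f)_0$, then the polar divisor of $U(f)$ is at most
  $E+2(f)_0$.
\end{lemma}
\begin{proof}
  For all $y$ and $P$ we have $\ord_P\theta y\geq\ord_Py-(1+\ord_P\eta)$.
  Hence, for a nonzero function $F$ and a constant $c$, the function
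  $\Phi(c\,\theta F/F)$ has a pole of order at most $2(1+\ord_P\eta)$ at
  $P$. It is regular at $P\notin\Sigma$ if $F$ is a unit at $P$. This proves
  the second claim. For the first, take $F=\theta\varphi$. Given
  $P\notin\Sigma$, we may assume that $\varphi(P)\neq\infty$, and then $F$
  is a unit at $P$.
\end{proof}

\begin{lemma}\label{local}
  For each place $w$ of $\Qb$ that is infinite or divides $N$ there are
  positive constants $r_w$ and $c_w$, depending only on $(C,A,x)$ and the
  restriction of $w$ to $L$, with the following property. If
  $\varphi\in\cF$ has degree $n$ and $T(\varphi)=\sum t_jx^j$, then
  $$|t_j|_w\leq r_w^{-j}\quad(w\mid N),\qquad\qquad
  |t_j|_w\leq c_wn^2r_w^{-j}\quad(w\mid\infty).$$
\end{lemma}
\begin{proof}
  Put $F=\theta\varphi$ and $y=\theta F/F$, so that $T(\varphi)=\Phi(y)$.

  Let $w\mid N$. We use a Gauss norm estimate that is standard for $p$-adic
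  differential equations. Write $L(C)=L(x,x')$ with $x'$ regular at $a$.
  Choose $r=r_w$ so that the expansions of $x'$ and of an $L$-rational
  basis of $V$ converge on the closed disc $|x|_w\leq r$. Then every element
  of $\Qb(C)$ is a quotient of power series converging on this disc. The
  Gauss norm $\|\sum b_jx^j\|=\max|b_j|_wr^j$ is multiplicative. The
  inequality $\|\theta f\|\leq\|f\|$ holds for power series, and hence for
  their quotients. Therefore $\|y\|\leq1$ and $\|T(\varphi)\|\leq1$. Since
  $T(\varphi)\in V$ converges on the disc, $|t_j|_wr^j\leq1$.

  Let $w\mid\infty$, and view $C$ as a Riemann surface with a fixed metric.
  Choose $r=r_w$ so that $x$ identifies a neighborhood of $a$ disjoint from
  $E$ with the disc $|x|<3r$. Let $G(P,Q)$ be a Green function on $C$
  (\cite[Chapter II]{Lang}). It is smooth off the diagonal, differs from
  $\log|s(P)-s(Q)|$ by a smooth function in any local coordinate $s$, and
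  satisfies
  $$\log|F|=\text{constant}+\sum_Q\ord_Q(F)\,G(\cdot,Q).$$
  For $P$ in the disc $|x|\leq2r$ and all $Q$, the first two derivatives of
  $G$ in $x(P)$ are $O(\dist(P,Q)^{-1})$ and $O(\dist(P,Q)^{-2})$. Since
  $y=2x\,\partial_x\log|F|$, we obtain
  $$|T(\varphi)(P)|^{1/2}\ll\sum_Q\frac{|\ord_Q F|}{\dist(P,Q)}.$$
  The integral of $\dist(\cdot,Q)^{-1}$ over the disc is bounded uniformly
  in $Q$. Moreover $\sum|\ord_QF|\ll n$, because $F=d\varphi/\eta$. So the
  integral of $|T(\varphi)|^{1/2}$ over $|x|\leq 2r$ is $O(n)$. This
  function is subharmonic, so it is $O(n)$ on $|x|\leq r$. Cauchy's
  inequalities finish the proof.
\end{proof}

Now let $\varphi\in\cF$ have degree $n\geq2$, and suppose that its largest
ramification index $e$ is attained at $a$. The Riemann-Hurwitz formula gives
$m(e-1)\geq2n-2$, so
\begin{equation}\label{nme}
  n\leq me.
\end{equation}
After composing with an element of $\PGL_2(\Qb)$ we may assume that
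$\varphi(a)=0$. Put
$$u=\frac{\theta\varphi}{e\varphi}=1+u_1x+u_2x^2+\cdots.$$
Any other such normalization has the form $b\varphi/(1+b'\varphi)$ and
changes $u$ by a multiple of $x^e$. So $u_1,\dots,u_{e-1}$ do not depend on
the choice.

\begin{lemma}\label{integral}
  Every prime factor of $e$ divides $N$, and $|u_j|_w\leq1$ for all $j<e$
  and all finite $w\nmid N$.
\end{lemma}
\begin{proof}
  Let $w\nmid N$, and let $\fo$ be the local ring at $w$ of a large enough
  number field. By Lemma \ref{normalize} we may assume that $\varphi$ has
  separable reduction at $w$. Using $\PGL_2(\fo)$, we may still assume that
  $\varphi(a)=0$. By Proposition \ref{tame}, $e$ is a unit in $\fo$, and
  $\varphi$ is $x^e$ times a unit of $\fo[[x]]$. Hence $u\in\fo[[x]]$.
\end{proof}

Comparing coefficients of $x^j$ in \eqref{split} gives, for $j\geq1$,
\begin{equation}\label{rec}
  2(e^2-j^2)u_j=t_j-e^2P_j-Q_j.
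\end{equation}
Here $P_j=\sum_{0<i<j}u_iu_{j-i}$, and $Q_j-2j^2u_j$ is the coefficient of
$x^j$ in $U(u^2)=\Phi(\theta u/u)$. Both $P_j$ and $Q_j$ are integer
combinations of products of two or more $u_i$ whose indices add up to $j$.
The coefficient of $x^j$ in $\theta u/u$ is a polynomial in the $u_i$ whose
coefficients have absolute values summing to $2^j-1$, as one sees by setting
every $u_i=-1$. So the corresponding sum for $P_j$ and $Q_j$ together is at
most $j-1+3j2^j\leq7^j$.

\begin{lemma}\label{ubound}
  Put $M=3d$ and suppose that $e\geq2M$. Let
  $$\kappa_w=\max_{1\leq j\leq M}|2(e^2-j^2)|_w^{-1}\quad(w\mid N),\qquad
  \kappa_w=c_wm^2+7^M\quad(w\mid\infty).$$
  Then $|u_j|_w\leq\kappa_w^{2j-1}r_w^{-j}$ for $1\leq j\leq M$ at all of
  these places.
\end{lemma}
\begin{proof}
  By induction, each monomial in $P_j$ or $Q_j$ has absolute value at most
  $\kappa_w^{2j-2}r_w^{-j}$. For $w\mid N$ the claim now follows from
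  \eqref{rec} and Lemma \ref{local}. For $w\mid\infty$ we have
  $2(e^2-j^2)\geq e^2$ and $n^2\leq m^2e^2$, so
  $|u_j|_w\leq(c_wm^2+7^j\kappa_w^{2j-2})r_w^{-j}$, which suffices.
\end{proof}

\section{Applying a result of Yu}\label{yu}

To bound $\kappa_w$ at the places dividing $N$ we use Yu's estimate for
$p$-adic logarithmic forms, in the following special case.

\begin{theorem}\label{yuthm}
  (\cite{Yu}; see \cite[Theorem 4.2.1]{EG}.) Let $\Gamma$ be a finitely
  generated subgroup of $\bQ^*$ and let $p$ be a prime. There is an
  effectively computable constant $c(\Gamma,p)$ such that
  $$\ord_p(1-\alpha\xi)\leq c(\Gamma,p)\,\max(1,h(\alpha))\,\log(2+h(\xi))$$
  for all $\alpha\in\bQ^*$ and $\xi\in\Gamma$ with $\alpha\xi\neq1$.
\end{theorem}

Let $\Gamma$ be generated by the primes dividing $N$. By Lemma
\ref{integral} we may take $\xi=e^2$ and $\alpha=j^{-2}$. For $e\geq2M$ this
gives
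\begin{equation}\label{kappa}
  \log\kappa_w\leq c(N)\log(2M)\log\log e\qquad(w\mid N),
\end{equation}
with $c(N)$ effective. The next proposition is the main step of the proof.

\begin{proposition}\label{key}
  There is an $n_0$ such that every $\varphi\in\cF$ of degree at least $n_0$
  has the form $\sigma\circ\psi^k$ with $\sigma\in\PGL_2(\Qb)$,
  $\psi\in\Qb(C)$, and $k>m$.
\end{proposition}
\begin{proof}
  Since $A$ is finite, we may assume that the largest ramification index $e$
  is attained at $a$, and use the notation of Section \ref{schwarz}. By
  \eqref{nme}, $e$ is large. Implied constants will not depend on $\varphi$.
  Lemmas \ref{integral} and \ref{ubound}, together with \eqref{kappa}, give
  \begin{equation}\label{small}
    h(u_j)\ll\log\log e\qquad(1\leq j\leq M).
  \end{equation}

  {\it Step 1: the two terms of \eqref{split} separate.} A nonzero element
  of $V$ has at most $d$ zeros, so $V$ embeds in $\Qb[[x]]/(x^{M+1})$. Fix
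  finitely many linear forms $\lambda$ on this quotient whose common kernel
  is $V$. Since $T(\varphi)\in V$, each of them satisfies
  $$e^2\lambda(u^2)+\lambda(U(u^2))=0.$$
  Both $\lambda(u^2)$ and $\lambda(U(u^2))$ are fixed polynomials in
  $u_1,\dots,u_M$. If $\lambda(u^2)\neq0$, then \eqref{small} gives
  $2\log e=h(e^2)\ll\log\log e$, which is false for large $e$. So both
  numbers vanish, and there are $f,f_1\in V$ with
  $$f\equiv u^2,\qquad f_1\equiv U(u^2)\pmod{x^{M+1}}.$$

  {\it Step 2: the congruences give an identity.} The element
  $T(\varphi)-e^2f-f_1$ of $V$ is divisible by $x^{M+1}$, so it is zero.
  Next, $f$ is a unit of $\Qb[[x]]$ and $\theta$ preserves the ideal
  $(x^{M+1})$, so $U(f)\equiv U(u^2)\equiv f_1$. By Lemma \ref{poles}, the
  function $U(f)-f_1$ has at most $3d=M$ poles, counted with multiplicity.
  So it too is zero, and
  $$T(\varphi)=e^2f+U(f).$$
  Write $\sqrt f=1+\sum_{j\geq1}b_jx^j$, and define a formal power series by
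  $$y=x^e\exp\Big(e\sum_{j\geq1}b_jx^j/j\Big).$$
  Then $\theta y/y=e\sqrt f$, so \eqref{split} gives $T(y)=T(\varphi)$. Hence
  $\varphi=\sigma\circ y$ for some $\sigma\in\PGL_2(\Qb)$. In particular $y$
  is a rational function on $C$, and
  \begin{equation}\label{square}
    (dy/y)^2=e^2f\eta^2.
  \end{equation}

  {\it Step 3: $y$ is a high power.} By \eqref{square}, the divisor of $y$ is
  supported on $\Sigma$. If $s$ is a local parameter at $P\in\Sigma$, then
  $(\ord_P(y)/e)^2$ is the value at $P$ of $f\eta^2/(ds/s)^2$. This value is
  a linear function of $f\in V$, hence a fixed linear form in the first
  $M+1$ coefficients of $u^2$. By \eqref{small}, the rational numbers
  $\ord_P(y)/e$ have height $O(\log\log e)$. So their least common
  denominator $b$ divides $e$ and satisfies $\log b\ll\log\log e$.

  We have $\dv y=(e/b)D$, where $D$ is a divisor with integer coefficients
  supported on $\Sigma$. The order $t$ of $D$ in $\Pic C_{\Qb}$ divides
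  $e/b$. It is bounded independently of $\varphi$, because the subgroup
  generated by $\Sigma$ is finitely generated and so has finite torsion.
  Write $tD=\dv\psi$. After scaling $\psi$ we have $y=\psi^k$ with
  $k=e/(bt)$, and $k>m$ when $e$ is large.
\end{proof}

\begin{proposition}\label{structure}
  There is a finite set $\Psi\subset\Qb(C)$ of functions of degree less than
  $n_0$ such that every $\varphi\in\cF$ has the form $\sigma\circ\psi^k$ with
  $\sigma\in\PGL_2(\Qb)$, $\psi\in\Psi$, and $k\geq1$.
\end{proposition}
\begin{proof}
  Write $\varphi=\sigma\circ\psi^k$ with $k$ as large as possible. If $k=1$,
  then $\deg\varphi<n_0$ by Proposition \ref{key}, and Proposition
  \ref{wronski} applies.

  Suppose that $k\geq2$. The zeros and poles of $\psi$ are ramification
  points of $\varphi$, so they lie in $A$. Also $\psi\in\cF$, since $\psi$ is
  unramified wherever $\varphi$ is and $\Qb(\varphi)\subset\Qb(\psi)$. If
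  $\deg\psi\geq n_0$, then $\psi=\tau\circ\chi^l$ with $\tau\in\PGL_2(\Qb)$
  and $l>m$. Every fiber of $\chi^l$, other than those over $0$ and $\infty$,
  has at least $l$ points. The fibers of $\psi$ over $0$ and $\infty$ have at
  most $m$ points. So $\tau$ preserves $\{0,\infty\}$, and $\psi$ is a
  constant multiple of $\chi^{\pm l}$. This contradicts the choice of $k$.
  Hence $\deg\psi<n_0$. Since $\dv\psi$ is supported on $A$, there are
  finitely many possibilities for $\psi$ up to a constant factor, which can
  be absorbed in $\sigma$.
\end{proof}

We can now prove both theorems, apart from the explicit bound.

\begin{proof}[Proof of Theorem 2]
  The pair $(C,\Supp R_\varphi)$ is $S$-good. By Proposition \ref{pairs} we
  may assume, after a $K$-isomorphism $\gamma$, that it is a fixed pair
  $(C,A)$. Choose $L$, $N$, and $\cC$ as in Section \ref{schwarz}, with $N$
  divisible by the primes below $S$. By the uniqueness of the model,
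  $\varphi$ has separable reduction on $\cC$ at all $w\nmid N$. So
  $\varphi\in\cF$, and Proposition \ref{structure} gives the required
  expression.

  If two such maps $\varphi,\varphi'\in K(C)$ give the same $\psi$ and $k$,
  then $\varphi'=\tau\circ\varphi$ for a unique $\tau\in\PGL_2(\Kb)$. By
  uniqueness $\tau$ is Galois invariant, so it lies in $\PGL_2(K)$. At each
  $v\notin S$ both maps have nonconstant reduction on the same model, so
  $\tau\in\PGL_2(\fo_v)$. Thus $\tau\in\Aut(\bP^1_{\fo_S})$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
  Argue as above, choosing the representatives $(\bP^1_K,A)$ among the
  ramification loci of the maps under consideration. The isomorphism
  $\gamma$ then carries three points with distinct reductions to three points
  with distinct reductions at every $v\notin S$. Hence
  $\gamma\in\Aut(\bP^1_{\fo_S})$. It remains to bound $n_0$, which we do
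  next.
\end{proof}

\section{Effectivity and further questions}\label{effective}

\subsection{The degree bound}
Let $C=\bP^1$, and let $A$ be a Galois-stable set of $m\geq3$ points with
distinct reductions outside $S$. Let $N$ be twice the product of the primes
below $S$, and let $H\geq1$ bound the heights of the cross-ratios of four
distinct points of $A$. Implied constants are now effective and depend only
on $K$ and $S$. We show that one can take
\begin{equation}\label{twobounds}
  \log n_0\ll m^4H\qquad\text{and}\qquad\log H\ll m^4\log m.
\end{equation}
This gives the last assertion of Theorem 1.

Choose $x$ of degree one with $x(a)=0$ and $1,\infty\in x(A)$. This is an
integral coordinate at all $w\nmid N$, so $N$ need not be enlarged. Write
$x(A)=\{0,\infty,\alpha_1,\dots,\alpha_{m-2}\}$. The $\alpha_i$ are units at
all finite $w\nmid N$, and $h(\alpha_i)\leq H$. With
$\Pi=\prod(1-x/\alpha_i)$ we have
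$$d=2m-4,\qquad M=6m-12,\qquad V=\{B/\Pi^2: B\in\Qb[x],\ \deg B\leq d\}.$$

Put $\rho_w=\min_i|\alpha_i|_w\leq1$. For $w\mid N$, the proof of Lemma
\ref{local} applies to every $r<\rho_w$, so in the limit we may take
$r_w=\rho_w$. For $w\mid\infty$, the function $F=\theta\varphi$ has at most
$4n$ zeros and poles, and $\theta F/F=\sum_{Q\neq\infty}\ord_Q(F)\,x/(x-Q)$.
Hence
$$|T(\varphi)|^{1/2}\leq\sqrt3\sum_{Q\neq\infty}|\ord_QF|
\Big(1+\Big|\frac{x}{x-Q}\Big|\Big).$$
The mean of $|x/(x-Q)|$ over any disc centered at $0$ is at most $2$. So the
mean of $|T(\varphi)|^{1/2}$ over $|x|<\rho_w$ is at most $21n$, and by
subharmonicity $|T(\varphi)|^{1/2}\leq84n$ on $|x|\leq\rho_w/2$. We may
therefore take $r_w=\rho_w/2$ and $c_w=84^2$. At the remaining places put
$r_w=\kappa_w=1$.

Assume $e\geq2M$. Give $u_j$ weight $j$ and $1/\alpha_i$ weight $1$. By
Lemmas \ref{integral} and \ref{ubound}, every monomial of weight at most $M$
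in these quantities has absolute value at most $(\kappa_w^2/r_w)^M$ at every
$w$. We have $\log\kappa_w\ll m\log\log e$ by \eqref{kappa}. The sum of the
$\log(1/r_w)$, weighted as in the definition of $h$, is at most $mH$. It
follows that any tuple of integer combinations of such monomials, each with
coefficients of total absolute value $\exp O(m)$, has affine height
$$\ll\Lambda,\qquad\text{where }\Lambda=m^2(H+\log\log e).$$
This applies to the first $M+1$ coefficients of $\Pi^2u^2$ and of
$\Pi^2U(u^2)$.

In Step 1 of Proposition \ref{key}, take for $\lambda(y)$ the coefficients of
$x^j$ in $\Pi^2y$ with $d<j\leq M$. That step then succeeds once $\log e$
exceeds a constant multiple of $\Lambda$. It gives $f=B/\Pi^2$, where $B$ is
the truncation of $\Pi^2u^2$ to degree $d$. In Step 3 we have $t=1$ and
$$\Big(\frac{\ord_{\alpha_i}y}{e}\Big)^2
=B(\alpha_i)\prod_{j\neq i}(1-\alpha_i/\alpha_j)^{-2},$$
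which has height $O(\Lambda)$. Since $\ord_0y=e$ and $\dv y$ has degree zero,
we get $\log b\ll m\Lambda$. Thus $k=e/b>m$ once $\log e$ exceeds a constant
multiple of $m^3(H+\log\log e)$. By \eqref{nme}, this holds once $\log n$
exceeds a constant multiple of $m^4H$. This proves the first part of
\eqref{twobounds}.

For the second part, let $\alpha$ be a cross-ratio of four points of $A$.
They generate an extension $L'$ of $K$ that is unramified outside $S$ and has
degree $\nu\ll m^4$ over $\bQ$. Let $S'$ consist of the infinite places of
$L'$ and the places above $N$, and put $s=|S'|\ll\nu$. Both $\alpha$ and
$1-\alpha$ are $S'$-units. The theorem of Gy\H{o}ry and Yu
(\cite[Theorem 1]{GY}, in the form quoted in \cite[Section 2]{Gyory}) gives
$$h(\alpha)\leq(16\nu s)^{2(s+3)}P\,R\,\big(1+\max(1,\log R)\big),$$
where $P$ is the largest norm of a prime in $S'$ and $R$ is the
$S'$-regulator. Clearly $\log P\ll\nu$. Since $L'$ ramifies only over a fixed
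set of primes, its discriminant $\Delta$ satisfies
$\log|\Delta|\ll\nu\log2\nu$ (\cite[Section 1]{Serre}). The standard estimate
$$R\leq|\Delta|^{1/2}\max(1,\log|\Delta|)^{\nu-1}\max(1,\log P)^{s}$$
(see \cite[Chapter 1]{EG}) gives $\log R\ll\nu\log2\nu$. So we may take
$\log H\ll m^4\log m$, and the proof of Theorem 1 is complete.

\subsection{The $abc$-conjecture}
For coprime integers $a,b\geq2$, the polynomial $x^a(1-x)^b$ ramifies at
$0$, $1$, $\infty$, and $a/(a+b)$. It is not a power, and it has separably
good reduction at the primes not dividing $ab(a+b)$. So the case $K=\bQ$,
$m=4$ of Theorem 1 bounds the solutions of $a+b=c$ in such integers with
prescribed prime factors. A degree bound that is polynomial in the product of
the primes in $S$ would imply the $abc$-conjecture for these triples with
some exponent.

\subsection{Unboundedly many ramification points}
The Chebyshev polynomials in Section \ref{connections} are compositions of
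maps of degree three. It is natural to ask whether, for given $K$ and $S$,
the {\it indecomposable} self-maps of $\bP^1_K$ of degree greater than one
with separably good reduction outside $S$ form finitely many equivalence
classes, with no bound on $m$ at all. We have not been able to prove or
disprove this. An indecomposable map with at least three ramification points
is not a power, so Theorem 1 shows that such a map of large degree $n$ has at
least $(\log\log n)^{1/5}$ of them. By Corollary \ref{rational}, in any
infinite family their degrees over $K$ are unbounded. Sporadic examples can
be large: Roberts (\cite{Roberts}) exhibits a self-map of $\bP^1_\bQ$ of
degree $64$ with monodromy group $S_{64}$ and bad reduction only at $2$ and
$3$.

\end{document}
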